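# Opportunity-Sensitive Social Welfare Without Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes every social planner who prefers higher incomes, is averse to inequality of opportunity, and keeps the same ranking of two societies when an independent circumstance is added to both. Neither separability nor expected utility is assumed. Every such planner averages explicit two-stage criteria, in which aversion to inequality between types is at least a harmonic mean of aversions within types. Under the proportional transfer principle, these criteria are nested Atkinson means and the averaging measure is unique. The characterization rests on a Hardy–Littlewood–Pólya theorem for opportunities. Up to an arbitrarily small rise in incomes, all these planners agree exactly when a common independent factor makes the better society reachable from the worse by elementary improvements. The proof constructs the improvements and bounds the size of the factor.

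## 1. Introduction

A judgment about equality of opportunity depends on a formula for social welfare and on a list of circumstances. Wienand, Magdalou, Nock and Hufe (2026), henceforth WMNH, derive a formula from separability across types and independence for probability mixtures. They obtain a one-parameter family and ask which comparisons hold for every value of the parameter.

Two questions remain. Which opportunity-egalitarian planners does this test leave out? And what does agreement among planners say about the societies themselves? For income inequality, the second question has a classical answer: agreement means that one distribution results from the other by progressive transfers (Hardy, Littlewood and Pólya, 1934; Atkinson, 1970).

This paper answers both questions, starting from the fact that every list of circumstances is incomplete. Suppose that two policies are compared using parental income alone. Region of birth also matters, because it multiplies income by a random factor whose distribution varies across regions. If region and this factor are independent of everything else and unaffected by policy, recording them should not reverse the comparison. I impose this requirement in place of separability and mixture independence.

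**Representation.** Theorem 1 describes all the resulting planners. The answer is simplest if they also approve of proportional transfers within types. Social welfare is then

$$
W=\int_{0\le\rho\le\theta\le\infty}-\frac1\theta\ln\sum_s q(s)\Big(\mathbb E[y^{-\rho}\mid s]\Big)^{\theta/\rho}\,d\mu(\theta,\rho)
$$

for a unique probability measure $\mu$. Here $y$ is income, $q(s)$ is the share of type $s$, and boundary values are limits. The logarithmic criteria of WMNH form the edge $\rho=0$ of this triangle. Under the weaker Pigou–Dalton principle, an infinite-dimensional family takes the place of the triangle.

**Dominance.** Theorems 3 and 4 translate agreement into transfers. The smallest welfare gap between two societies equals the long-run gain in log income that separates them in terms of elementary improvements. After $n$ independent rounds, the error per round is $O(\sqrt{\ln n/n})$.

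**Related literature.** WMNH, Fleurbaey, Moramarco and Peragine (2024), and Andreoli, Faure, Gravel and Kundu (2026) study separable two-stage criteria. The last paper expresses their unanimity through zonotope inclusion. Nested power means are also familiar from Epstein and Zin (1989). What is new here is that the list of planners is complete without separability, and that their unanimity is equivalent to transfers.

The independence axiom comes from Mu, Pomatto, Strack and Tamuz (2024), who characterize monotone additive statistics of one-stage lotteries. Whitmeyer (2026) treats random vectors. Theorems 1 and 5 solve the corresponding problem for compound lotteries. The strategy of deducing a representation from a comparison of many independent copies is due to Mu et al. (2021).

The closest mathematical result is that of Rubboli, Haapasalo and Tomamichel (2026). They represent conditional entropies as averages of exponential means of mixed Rényi entropies, which is the same architecture as in Theorem 1. The sign pattern in Definition 1 also has a counterpart for statistical experiments (Farooq, Fritz, Haapasalo and Tomamichel, 2024). Both papers concern outcomes with no order or scale. Both rely on an abstract theorem of Fritz (2021) that gives no bound on the number of copies. The proof below does not use that theorem, and it supplies such a bound for societies.

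**Outline.** Sections 2 and 3 give the model and axioms. Section 4 states the representation and Section 5 the dominance results. Section 6 allows more stages, Section 7 draws consequences, and Section 8 concludes. Proofs are in Appendix A.

## 2. Setup

Let $\Delta(\mathcal A)$ be the set of finitely supported probability measures on $\mathcal A$. Outcomes are log incomes $x=\ln y\in\mathbb R$. A *society* is an element

$$
Q=\sum_s q(s)\,\delta_{\pi_s}\in\mathcal D=\Delta(\Delta(\mathbb R)),
$$

where type $s$ has weight $q(s)>0$ and distribution $\pi_s$. Relabeling, replicating or splitting types leaves $Q$ unchanged. A *subgroup* is any fraction of a type, and it faces that type's distribution.

The *product* of $Q$ and $R=\sum_t r(t)\delta_{\nu_t}$ is

$$
Q*R=\sum_{s,t}q(s)r(t)\,\delta_{\pi_s*\nu_t}.
$$

Circumstances are drawn independently and incomes multiply. Write $Q^{*n}$ for the $n$-fold product. A number $c$ also denotes the society in which everyone has log income $c$, and $Q+c$ means $Q*c$.

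For a finitely valued random variable, or its distribution, put

$$
M_\theta[X]=-\frac1\theta\ln\mathbb E\,e^{-\theta X}.
$$

The limits $M_{-\infty}$, $M_0$ and $M_\infty$ are the maximum, mean and minimum. Throughout, $1/0=\infty$ and $1/\infty=0$.

**Example.** Let $\langle y,y'\rangle$ be the distribution giving incomes $y$ and $y'$, in levels, with equal probability. Suppose $Q$ has two equally large types, $\langle1,3\rangle$ and $\langle3,5\rangle$. Suppose $R$ has two equally large regions with sure incomes 1 and 2. Then $Q*R$ has four equally large types: $\langle1,3\rangle$, $\langle3,5\rangle$, $\langle2,6\rangle$ and $\langle6,10\rangle$.

## 3. The planner's preferences

The planner has a complete and transitive relation $\succcurlyeq$ on $\mathcal D$. The first axiom takes the place of continuity.

**A1 (Equally distributed equivalent).** If $c>c'$, then $c\succ c'$. Every society is indifferent to some $c\in\mathbb R$.

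Denote this number by $W(Q)$. Each of the next three axioms names an improvement.

**A2 (Monotonicity).** Moving probability from a lower to a higher income within a subgroup is weakly preferred.

**A3 (Aversion to unequal opportunities).** If two subgroups have weights $\alpha,\beta$ and distributions $\pi,\pi'$, then giving both the distribution $(\alpha\pi+\beta\pi')/(\alpha+\beta)$ is weakly preferred.

For instance, A3 approves of giving $\langle1,9\rangle$ to two equally large types with sure incomes 1 and 9. It is the weighted form of WMNH's aversion axiom.

Views about inequality within types differ, so the next axiom has a fixed parameter $\kappa\in[-\infty,0]$.

**A4 (Transfers within types).** Within a subgroup, replacing probability masses at two log incomes by a single mass at their weighted mean $M_\kappa$ is weakly preferred.

Three cases are of most interest.

- For $\kappa=-\infty$, the axiom follows from A2 and adds nothing.
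- For $\kappa=-1$, it is the Pigou–Dalton principle: a sure income of 5 is at least as good as $\langle1,9\rangle$.
- For $\kappa=0$, it is a proportional transfer principle (see Fleurbaey and Michel, 2001): a sure income of 3 is at least as good as $\langle1,9\rangle$.

**A5 (Independence to common factors).** If $Q\succcurlyeq Q'$, then $Q*R\succcurlyeq Q'*R$ for every $R\in\mathcal D$.

For constant $R$, this is scale invariance. For $R$ with one type, it is invariance to independent luck or measurement error. In general, it is invariance to an omitted independent circumstance.

Call a planner *admissible* if A1–A5 hold. The criteria of WMNH with logarithmic utility are admissible for every $\kappa$. Write $Q\trianglerighteq Q'$ if $Q$ results from $Q'$ by finitely many of the improvements in A2–A4.

## 4. Representation without separability

For $\theta\in[-\infty,\infty]$ and a Borel probability measure $m$ on $[\kappa,\infty]$, define

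$$
U_m(\pi)=\int M_\rho[\pi]\,dm(\rho),\qquad V_{\theta,m}(Q)=M_\theta\big[U_m(\pi_s)\big],\quad s\sim q.
$$

Thus $m$ describes aversion within types and $\theta$ describes aversion between them. Write $V_{\theta,\rho}$ when $m=\delta_\rho$. Measures carry the weak topology.

**Definition 1.** The set $\Sigma$ consists of the pairs $(\theta,m)$ of the following two kinds.

1. The measure $m$ is carried by $[\kappa,0]$, and either $\theta\ge0$ or $\int dm/|\rho|\le1/|\theta|$.
2. The measure is $m=w\delta_r+m^-$, with $w>0$, $r\in(0,\infty]$ and $m^-\ge0$ carried by $[\kappa,0]$. Moreover, $\theta>0$ and
$$
\frac1\theta+\int\frac{dm^-(\rho)}{|\rho|}\le\frac wr .
$$

So $m$ involves at most one positive degree of aversion, and $\theta$ is at least the harmonic mean of $\rho$ under $m$.

**Theorem 1.** *A planner is admissible if and only if $\succcurlyeq$ is represented by*

$$
W(Q)=\int_\Sigma V_{\theta,m}(Q)\,d\mu(\theta,m)
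$$

*for a Borel probability measure $\mu$ on $\Sigma$. Two measures represent the same planner if and only if they agree on $\{\theta\ne0\}$ and give the same value to $\int_{\{\theta=0\}}m\,d\mu$.*

Each $V_{\theta,m}$ evaluates types one at a time and then takes a mean. Every admissible planner is therefore an average of separable planners, although separability was not assumed.

For every $\kappa<0$, the set $\Sigma$ is infinite-dimensional. At $\kappa=0$ it collapses.

**Theorem 2.** *Let $\kappa=0$. A planner is admissible if and only if $\succcurlyeq$ is represented by $\int V_{\theta,\rho}\,d\mu$ for a probability measure $\mu$ on the triangle $0\le\rho\le\theta\le\infty$. This measure is unique.*

For finite $\rho$, the criterion $V_{\theta,\rho}$ ranks a type's distributions by expected utility. This feature is forced by A3. Without A3, any mixture $U_m$ with $m$ on $[0,\infty]$ could serve as the inner evaluation.

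## 5. Transfers and stochastic dominance

Define the smallest welfare gap by

$$
\Gamma(Q,Q')=\min_{\sigma\in\Sigma}\big[V_\sigma(Q)-V_\sigma(Q')\big].
$$

A *cell* is a pair $(s,x)$ with $\pi_s(x)>0$. Let $d$ be the total number of cells in $Q$ and $Q'$. Let $L>0$ be the length of an interval containing all their log incomes, chosen with $L\ge1/|\kappa|$ if $\kappa<0$.

**Theorem 3.** *There is an absolute constant $K$ such that, for all $Q,Q'\in\mathcal D$ and $n\ge2$,*

$$
Q^{*n}\ \trianglerighteq\ Q'^{*n}+n\,\Gamma(Q,Q')-KL\sqrt{dn\ln n}.
$$

*Conversely, $Q^{*n}\trianglerighteq Q'^{*n}+c$ implies $c\le n\,\Gamma(Q,Q')$.*

If $\Gamma>0$, then $Q^{*n}\trianglerighteq Q'^{*n}$ as soon as $n/\ln n\ge K^2dL^2/\Gamma^2$. A planner who chooses $Q'$ over $Q$ in that many independent decisions ends up with a society that A2–A4 alone rank below the alternative.

**Theorem 4.** *For $Q,Q'\in\mathcal D$, statements (i)–(iv) are equivalent.*

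- *(i) Every admissible planner weakly prefers $Q$ to $Q'$.*
- *(ii) $V_\sigma(Q)\ge V_\sigma(Q')$ for all $\sigma\in\Sigma$.*
- *(iii) For every $\varepsilon>0$, $(Q+\varepsilon)^{*n}\trianglerighteq Q'^{*n}$ for all large $n$.*
- *(iv) For every $\varepsilon>0$, there is $R\in\mathcal D$ with $(Q+\varepsilon)*R\trianglerighteq Q'*R$.*

*If all inequalities in (ii) are strict, then (iii) and (iv) hold with $\varepsilon=0$.*

The factor $R$ cannot be omitted. Let $\kappa=0$ and give each type a sure income. Let $Q$ have log incomes $1,3$ with weights $\frac34,\frac14$, and let $Q'$ have log incomes $0,2$ with weights $\frac14,\frac34$. Then

$$
\mathbb E_{Q'}e^{-\theta X}-\mathbb E_Qe^{-\theta X}=(1-e^{-\theta})^3/4,
$$

so (ii) holds. However, no improvement lowers the population mean of $\min(x,2)$, which is $3/2$ in $Q'$ and $5/4$ in $Q$.

## 6. Representation with several stages

Income may be determined in stages, such as birth, schooling and luck in the labor market. Let $\mathcal D_0=\mathbb R$ and $\mathcal D_k=\Delta(\mathcal D_{k-1})$. The product is addition on $\mathcal D_0$ and is extended to $\mathcal D_k$ by independent draws.

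An improvement in $\mathcal D_0$ is an increase. An improvement in $\mathcal D_k$ either improves the prospect of one subgroup or replaces the prospects of two subgroups by their weighted average. For $k=2$, these are the improvements of A2–A4 with $\kappa=0$.

Let $V_{\theta_1,\dots,\theta_k}$ evaluate a society backwards, applying $M_{\theta_j}$ at stage $j$. Stage 1 is the earliest.

**Theorem 5.** *A weak order on $\mathcal D_k$ satisfies A1 and A5 and respects improvements if and only if it is represented by $\int V_{\theta_1,\dots,\theta_k}\,d\mu$, where $\mu$ is a probability measure on*

$$
\{\infty\ge\theta_1\ge\dots\ge\theta_k\ge0\}.
$$

*This measure is unique. Theorems 3 and 4 hold for this family, with $kK$ in place of $K$ and with $d$ the total number of nodes in the two probability trees.*

## 7. Properties

Return to two stages. The first property locates the criteria of WMNH.

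**Property 1.** *Let $\rho\in[\kappa,\infty]$. An admissible planner ranks one-type societies by $M_\rho$ if and only if $W$ is an average of the criteria $V_{\theta,\rho}$ with $\theta\ge\rho$.*

With $\rho=0$, the logarithmic dominance test of WMNH is exactly unanimity among admissible planners who judge equal-opportunity societies by mean log income. With $\rho=-1$, one obtains averages of log Atkinson means of the types' mean incomes.

**Property 2.** *If a closed set $T\subseteq\Sigma$ defines the same dominance relation as $\Sigma$, then $T$ contains every point of $\Sigma$ with $\theta\ne0$.*

Hence no region of the triangle in Theorem 2 is redundant.

The last property concerns the double-expectation criteria $\sum_sq(s)\phi(\mathbb E_{\pi_s}u)$, with $\phi$ increasing and concave, studied by WMNH and Andreoli et al. (2026).

**Property 3.** *Let $\kappa=0$. If all these criteria with $u$ increasing and concave in log income weakly prefer $Q$ to $Q'$, then the statements of Theorem 4 hold. For $\kappa\le-1$, the statements can fail even when all these criteria with increasing $u$ weakly prefer $Q$.*

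## 8. Conclusion

Invariance to independent omitted circumstances determines the form of opportunity-sensitive welfare. The remaining disagreement is a choice of weights on $\Sigma$, and a comparison that survives all weights can be justified by elementary improvements.

The results do not cover omitted circumstances that are correlated with observed ones. I do not claim that the error term in Theorem 3 is optimal.

## Appendix A. Proofs

The proofs use five known facts. Below, $D$ is the Kullback–Leibler divergence.

**(F1)** On a finite space with full-support law $q$, the mean $M_\theta[X]$ is jointly continuous, nondecreasing in $X$ and nonincreasing in $\theta$. It is additive over independent variables. Its value on a mixture is $M_\theta$ of its values on the components. The Gibbs variational formula states that

$$
M_\theta[X]=\min_p\Big\{\mathbb E_pX+\frac{D(p\|q)}\theta\Big\}\quad(\theta>0),\qquad
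M_\theta[X]=\max_p\Big\{\mathbb E_pX-\frac{D(p\|q)}{|\theta|}\Big\}\quad(\theta<0).
$$

**(F2)** (Fan, 1957.) Continuous convex functions on a compact convex set are simultaneously nonpositive at some point if every finite nonnegative combination of them has a nonpositive minimum.

**(F3)** (Strassen, 1965.) If $Y,Y'$ are finitely valued and $\mathbb E\min(Y',z)\le\mathbb E\min(Y,z)$ for all $z$, they can be coupled so that $\mathbb E[Y'\mid Y]\le Y$. Thus the law of $Y$ results from that of $Y'$ by collapsing finitely many parts to their means and then raising them.

**(F4)** (Cover and Thomas, 2006, Chapter 11.) In $n$ independent draws from a law $q$ on $j$ points, each possible empirical law $p$ has probability between $(n+1)^{-j}e^{-nD(p\|q)}$ and $e^{-nD(p\|q)}$. For any laws $p,q$ and $0\le X\le L$, Pinsker's inequality gives $|\mathbb E_pX-\mathbb E_qX|\le L\sqrt{D(p\|q)}$.

**(F5)** (Mu et al., 2024, Theorem 1.) The function $U_m$ determines $m$. Their statement concerns bounded variables, which are uniform limits of finitely valued ones.

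**Lemma 1.** *The set $\Sigma$ is compact, and $\sigma\mapsto V_\sigma(Q)$ is continuous. For $\sigma\in\Sigma$, the function $V_\sigma$ is additive under $*$, satisfies $V_\sigma(c)=c$, and respects $\trianglerighteq$.*

*Proof.* The integral of $1/|\rho|$ is lower semicontinuous in the measure, so the pairs of the first kind form a closed set. Given a sequence of the second kind, pass to a subsequence along which $w,r,m^-$ and $\theta$ converge. If $w$ or $r$ tends to zero, the limit is of the first kind with $\theta\ge0$. Otherwise the defining inequality passes to the limit and forces $\theta>0$. So $\Sigma$ is compact.

Everything else except A3 follows from (F1). For A4, use $M_\rho\le M_\kappa$ when $\rho\ge\kappa$.

For A3, draw one of the two subgroups with probabilities $q_0$ proportional to their weights. Let $X_\rho$ be $M_\rho$ of its distribution, and let $X=\int X_\rho\,dm$. The pooled distribution has value $\int M_\rho[X_\rho]\,dm$. By (F1), it suffices to show that

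$$
\int M_\rho[X_\rho]\,dm\ge M_\theta[X].\tag{1}
$$

For a pair of the first kind with $\theta\ge0$, the number $\mathbb EX$ lies between the two sides.

For the first kind with $\theta<0$, let $p$ attain the maximum for $M_\theta[X]$. The left side of (1) is at least $\mathbb E_pX-D(p\|q_0)\int dm/|\rho|$, which is at least $M_\theta[X]$.

For the second kind, let $p$ attain the minimum for $M_r[X_r]$. The left side of (1) is at least

$$
\mathbb E_pX+\Big(\frac wr-\int\frac{dm^-}{|\rho|}\Big)D(p\|q_0)\ \ge\ \mathbb E_pX+\frac{D(p\|q_0)}\theta\ \ge\ M_\theta[X].\qquad\square
$$

**Proof of Theorem 1.** By Lemma 1, every average over $\Sigma$ is admissible. The converse uses Theorem 3, which is proved independently below.

*Existence.* Take an admissible planner. By A1, $W$ represents $\succcurlyeq$ and $W(c)=c$. Two applications of A5 give

$$
Q*R\sim W(Q)*R\sim W(Q)+W(R),
$$

so $W$ is additive. Apply $W$ to Theorem 3, divide by $n$, and let $n\to\infty$. This gives

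$$
W(Q)-W(Q')\ge\Gamma(Q,Q').\tag{2}
$$

The functions $\int V_\sigma\,d\mu$ form a compact convex subset of $\mathbb R^{\mathcal D}$ in the product topology. If $W$ lies outside it, strict separation gives finitely many societies $Q_i$ and numbers $\lambda_i$ with

$$
\sum_i\lambda_iW(Q_i)<\min_{\sigma\in\Sigma}\sum_i\lambda_iV_\sigma(Q_i).
$$

After a small perturbation and a rescaling, the $\lambda_i$ are integers. Let $Q$ be the product of the $Q_i^{*\lambda_i}$ with $\lambda_i>0$. Let $Q'$ be the product of the $Q_i^{*|\lambda_i|}$ with $\lambda_i<0$. This pair contradicts (2).

*Uniqueness.* Let $\xi$ be the difference of two representing measures. Both averages equal the equally distributed equivalent, so $\int V_\sigma(Q)\,d\xi=0$ for every $Q$.

For finite $\theta$ and a finitely supported signed measure $f$ on $\Delta(\mathbb R)$, put

$$
\hat f(\theta,m)=\sum_\pi f(\pi)e^{-\theta U_m(\pi)}.
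$$

Let $\mathcal R$ be the set of ratios $\hat f/\hat P$, where $P\in\mathcal D$ and $\operatorname{supp}f\subseteq\operatorname{supp}P$. These functions are bounded and include 1. They are closed under multiplication, because the transform turns $*$ into multiplication.

Let $P_t$ have sure log incomes 0 and 1 with type weights $(1-t)/2$ and $(1+t)/2$. For small $|t|$, the measure

$$
Q_t=P_0*P+(P_t-P_0)*f
$$

is a society whose support does not depend on $t$. So $V_{\theta,m}(Q_t)$ is constant when $\theta$ is infinite. When $\theta$ is finite,

$$
V_{\theta,m}(Q_t)-V_{\theta,m}(Q_0)=-\frac1\theta\ln\big(1-t\,\theta\,\tau(\theta)\hat f/\hat P\big),\qquad\tau(\theta)=\frac{\tanh(\theta/2)}\theta>0,
$$

with limits taken at $\theta=0$. Both $\tau$ and $\theta\tau$ are bounded, so one may differentiate under the integral at $t=0$. Thus the measure $\tau\xi$ on $\{|\theta|<\infty\}$ annihilates $\mathcal R$. By the functional monotone class theorem, it vanishes on the $\sigma$-algebra generated by $\mathcal R$.

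For every $\pi$, the class $\mathcal R$ contains $1/(1+e^{-\theta U_m(\pi)})$. Hence $\theta$ and all $\theta U_m(\pi)$ are measurable for this $\sigma$-algebra. The continuous functions $m\mapsto U_m(\pi)$ separate the points of a compact metrizable space by (F5), so they generate its Borel sets. It follows that $\xi$ vanishes on $\{0<|\theta|<\infty\}$.

What remains is

$$
\sum_sq(s)\Psi(\pi_s)+\xi(\{\theta=-\infty\})\max_sM_{-\infty}[\pi_s]+\int_{\{\theta=\infty\}}\min_sU_m(\pi_s)\,d\xi=0,
$$

where $\Psi=\int_{\{\theta=0\}}U_m\,d\xi$. Here I used that $\theta=-\infty$ forces $m=\delta_{-\infty}$. The three terms are removed in turn.

- Varying the weights of two types $\pi$ and $\delta_0$ changes only the first term, so $\Psi=0$.
- Taking the types $\delta_0$ and $\delta_1$ then gives $\xi(\{\theta=-\infty\})=0$.
- Taking the types $\pi$ and $\delta_c$ gives $\int_{\{\theta=\infty\}}\min(U_m(\pi),c)\,d\xi=0$ for all $c$. Right differentiation in $c$ shows that the image of this part of $\xi$ under $m\mapsto U_m(\pi)$ is zero. That part therefore annihilates the multiplicative class $\{e^{U_m(\pi)}\}$, so it vanishes.

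Finally, $\Psi=0$ and (F5) give $\int_{\{\theta=0\}}m\,d\xi=0$. Conversely, the stated conditions suffice because $V_{0,m}$ is linear in $m$. $\square$

**Proof of Theorem 2.** When $\kappa=0$, a pair of the first kind has $m=\delta_0$ and $\theta\ge0$. In a pair of the second kind, the integral is finite only if $m^-=0$. Then $m=\delta_r$ and $\theta\ge r$. So $\Sigma$ is the triangle, and $\{\theta=0\}$ is a single point. Apply Theorem 1. $\square$

Theorem 3 requires two more lemmas. For a law $J$ on the cells of $Q$, with marginal $p$ on types, let $\bar x(J)$ be its mean log income. Write $(p\otimes\pi)(s,x)=p(s)\pi_s(x)$ and

$$
I(p)=D(p\|q),\quad C(J)=D(J\|p\otimes\pi),\quad u_\rho(p)=\sum_sp(s)M_\rho[\pi_s],\quad\Lambda_a(p)=a\,u_{-a}(p).
$$

The functions $I$ and $C$ are continuous and convex. Primes denote the same objects for $Q'$. Let $A=\{a\in\mathbb R:0\le a\le-\kappa\}$.

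**Lemma 2.** *Suppose that $\Gamma(Q,Q')\ge0$.*

*(a) For every $J$ there is $J'$ such that, with $v=C(J)-C'(J')$,*

$$
\bar x(J')\le\bar x(J),\qquad I'(p')\le I(p)+v,\qquad\Lambda'_a(p')\le\Lambda_a(p)+v\quad(a\in A).
$$

*(b) For every $p'$ there is $p$ with $\Lambda'_a(p')-I'(p')\le\Lambda_a(p)-I(p)$ for all $a\in A$.*

*(c) For every $p$ there is $p'$ with $I'(p')\le I(p)$ and $u'_\rho(p')\le u_\rho(p)$ for all $\rho\in[\kappa,0]$.*

*Proof.* Each system is convex in the unknown, so (F2) applies. By continuity, any finitely many chosen multipliers may be assumed positive.

(a) Take multipliers $\alpha>0$, $\beta>0$ and $\lambda_a\ge0$, normalized by $\alpha+\sum a\lambda_a=1$. Put $b=\beta+\sum\lambda_a$. The combination is $F'(J')-F(J)$, where

$$
F(J)=\alpha\bar x(J)+bC(J)+\sum_a\lambda_a\Lambda_a(p)+\beta I(p).
$$

Minimize first over the conditional laws of $x$ and then over $p$. By (F1), $\min F=V_{\theta,m}(Q)$, where

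$$
\theta=1/\beta,\qquad m=\alpha\,\delta_{\alpha/b}+\sum_aa\lambda_a\,\delta_{-a}.
$$

This pair is of the second kind, since $\beta+\sum_{a>0}\lambda_a\le b$. Hence $\min F'\le\min F\le F(J)$.

(b) Normalize $\sum\lambda_a=1$ and put $b=\sum a\lambda_a$. If $b=0$, take $p=q$. Otherwise let $m=\sum a\lambda_a\delta_{-a}/b$. Then $\int dm/|\rho|\le1/b$, so $(-b,m)\in\Sigma$. By (F1), the minimum of the combination is at most $b\,[V_{-b,m}(Q')-V_{-b,m}(Q)]\le0$.

(c) Give the first inequality a multiplier $\beta>0$, and normalize the others to form a probability measure $m$ on $[\kappa,0]$. The minimum is at most $V_{1/\beta,m}(Q')-V_{1/\beta,m}(Q)\le0$. $\square$

**Lemma 3.** *Let $\pi\in\Delta(\mathbb R)$ be the law of a sum of $n$ independent variables in $[0,L]$, with mean $\bar\pi$. Put $\ell=L\sqrt n$, and assume $\ell\ge1/|\kappa|$ if $\kappa<0$. Let $\gamma\ge0$, and let $\nu\in\Delta(\mathbb R)$ satisfy:*

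- *(a) $\nu(X<t)\ge\pi(X<t)$ for all $t\le\bar\pi-\gamma$;*
- *(b) $\mathbb E_\nu X\le\bar\pi$, and $\mathbb E_\nu e^{aX}\le2\,\mathbb E_\pi e^{aX}$ for all $a\in A$.*

*Then the improvements in A2 and A4 turn $\nu$ into $\pi$ shifted up by $\gamma+4\ell$.*

*Proof.* Let $\nu_0$ be $\nu$ shifted down by $\gamma+4\ell$. It also satisfies (a), and it suffices to turn $\nu_0$ into $\pi$.

Suppose $\kappa=0$. By (F3), it is enough that $\mathbb E_{\nu_0}(t-X)^+\ge\mathbb E_\pi(t-X)^+$ for all $t$. For $t\le\bar\pi-\gamma$, this follows by integrating (a). For larger $t$, the left side is at least $t-\bar\pi+\gamma+4\ell$ and the right side is at most $(t-\bar\pi)^++\ell$.

Suppose $\kappa<0$. Tilt $\pi$ by $e^{ax}$, and write the mean of the tilted law as $t_a+\ell$. The tilted law is again that of a sum of $n$ independent variables in $[0,L]$, so its variance is at most $\ell^2/4$. This variance is the derivative of $t_a$. Hence $t_a$ is continuous and nondecreasing, and $t_{1/\ell}\le\bar\pi$.

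By Chebyshev's inequality, the tilted law gives mass at least $3/4$ to $[t_a,t_a+2\ell]$. Therefore

$$
\pi(X\ge t_a)\ge\tfrac34\,e^{-a(t_a+2\ell)}\,\mathbb E_\pi e^{aX}.
$$

For $a\in A$ with $a\ge1/\ell$, combine this with (b) and $8/3<e^2$ to get

$$
\mathbb E_{\nu_0}e^{aX}\le e^{a(t_a-\gamma)}\,\pi(X\ge t_a).\tag{3}
$$

Markov's inequality gives

$$
\nu_0(X\ge t)\le\pi(X\ge t)\tag{4}
$$

for $t\in[t_a-\gamma,t_a]$. Varying $a$ and using (a), inequality (4) holds for all $t\le t_a$ and every such $a$.

If $\kappa=-\infty$, then $t_a\to\max\operatorname{supp}\pi-\ell$. By (b), $\nu_0$ has no mass at or above this limit. So (4) holds everywhere, and A2 suffices.

If $\kappa$ is finite, take $a=-\kappa$ and $Y=e^{aX}$. Then $\mathbb E_{\nu_0}\min(Y,z)\le\mathbb E_\pi\min(Y,z)$, by (4) for $z\le e^{at_a}$ and by (3) for larger $z$. Apply (F3), noting that collapsing $Y$ to its mean collapses $X$ to $M_\kappa$. $\square$

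**Proof of Theorem 3.** The converse follows from Lemma 1.

For the main claim, replace $Q'$ by $Q'+\Gamma$. This at most doubles $L$, since $|\Gamma|\le L$. After a common shift, assume that $\Gamma=0$ and that all log incomes lie in $[0,L]$. If $n\le d$, a shift of $nL$ and A2 suffice, so let $n>d$.

The plan is to divide the types of the *source* $Q'^{*n}$ among those of the *target* $Q^{*n}$. Each target type then pools what it receives, and Lemma 3 finishes the conversion.

*Classes.* An *$n$-law* is a law whose entries are multiples of $1/n$. Group the types of $Q^{*n}$ by the empirical law $p$ of their $n$ circumstances. Class $p$ has weight $w_p$ and a common distribution $\pi_p$. Its mean is $nu_0(p)$, and

$$
G_p(a):=\mathbb E_{\pi_p}e^{aX}=e^{n\Lambda_a(p)},\qquad\pi_p=\sum_J\beta_J\,\delta_{n\bar x(J)}.
$$

The sum is over $n$-laws $J$ with marginal $p$, and $\beta_J$ is the conditional probability that the cells have empirical law $J$. By (F4),

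$$
w_p\le e^{-nI(p)},\qquad\beta_J\le e^{-nC(J)}.\tag{5}
$$

*Rounding.* Given any law $J$, round its entries down to multiples of $1/n$. Give the missing mass, at most $d/n$, to the most probable cell of the society. Call the result $\hat J$ and its marginal $\hat p$. A law on types alone is rounded in the same way.

Rounding makes at most $2d$ changes of size at most $1/n$ to single entries. So the entropies of $J$ and $p$ change by $O(d\ln n/n)$. The receiving cell has probability at least $1/d$, so the cross-entropy terms in $I$ and $C$ rise by at most $(d/n)\ln d$. By (F4), there is an absolute constant $B\ge1$ such that $N=n^{Bd}$ satisfies

$$
w_{\hat p}\ge e^{-nI(p)}/N,\qquad\beta_{\hat J}\ge e^{-nC(J)}/N.\tag{6}
$$

The same bounds hold for $Q'$. Enlarge $B$ so that $N$ also bounds the total number of $n$-laws on the types and cells of both societies. Put

$$
\eta=\frac{4\ln N}n,\qquad\gamma=nL\sqrt\eta=2L\sqrt{Bdn\ln n}.
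$$

Rounding changes $n\bar x$ and each $nu_\rho$ by at most $dL\le\gamma$.

*Softening.* Call a class $p$ *rare* if $I(p)\ge\eta$, and *common* otherwise. For rare $p$, let $\tilde p=(1-\lambda)p+\lambda q$ with $\lambda=\eta/I(p)$. Convexity and Pinsker's inequality give

$$
I(\tilde p)\le I(p)-\eta,\qquad n\,|u_\rho(\tilde p)-u_\rho(p)|\le\gamma.
$$

Likewise, if $C(J)\ge\eta$, mixing $J$ with $p\otimes\pi$ gives a law $\tilde J$ with the same marginal, with $C(\tilde J)\le C(J)-\eta$ and $n|\bar x(\tilde J)-\bar x(J)|\le\gamma$.

*Shipments.* A shipment assigns a mass $z$ of a source class $p'$ to a target class $p$. Say that it *fits* if

$$
nu'_\rho(p')\le nu_\rho(p)+2\gamma\qquad(\rho\in[\kappa,0]).
$$

Say that it is *small* if

$$
z\,G'_{p'}(a)\le N^{-3}e^{2a\gamma}\,w_p\,G_p(a)\qquad(a\in A).
$$

Taking $a=0$ shows that a small shipment has $z\le N^{-3}w_p$.

*Step 1: cover the lower tails of the target.* For each $n$-law $J$ with $C(J)\ge\eta$, apply Lemma 2(a) to $\tilde J$, obtaining $J'$ and $v$. Ship the mass

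$$
z=w_p\,\beta_J/\beta'_{\hat J'}
$$

from $\hat p'$ to $p$. This brings mass $w_p\beta_J$ at the log income $n\bar x(\hat J')\le n\bar x(J)+2\gamma$.

By (5) and (6), $z\le N^{-3}e^{-nv}w_p$. Since $G'_{\hat p'}(a)\le e^{a\gamma+nv}G_p(a)$, the shipment is small. It also uses little of its source:

$$
z\le N^{-3}e^{-n(v+I(p))}\le N^{-3}e^{-nI'(p')}\le N^{-2}w'_{\hat p'}.
$$

*Step 2: find a destination for each rare source class.* For rare $p'$, apply Lemma 2(b) to $\tilde p'$ and round the resulting $p$. For $a\in A$,

$$
w'_{p'}G'_{p'}(a)\le N^{-4}e^{a\gamma}e^{n(\Lambda'_a(\tilde p')-I'(\tilde p'))}\le N^{-3}e^{2a\gamma}w_{\hat p}G_{\hat p}(a).
$$

So any part of class $p'$ is a small shipment to $\hat p$.

*Step 3: find a supplier for each rare target class.* For rare $p$, apply Lemma 2(c) to $\tilde p$ and round the resulting $p'$. Shipments from $\hat p'$ to $p$ fit. By (5) and (6), $w_p\le N^{-3}w'_{\hat p'}$.

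*Step 4: balance the masses.* Suppose each rare source class ships some amount in $[0,w'_{p'}]$ under Step 2, and each rare target class receives some amount in $[0,w_p]$ under Step 3. Whatever these amounts are, Steps 1 and 2 fill at most a fraction $N^{-2}$ of any target class. Steps 1 and 3 use at most a fraction $N^{-1}$ of any source class.

Replace each Step 2 amount by what Steps 1 and 3 leave of its source class. At the same time, replace each Step 3 amount by what Steps 1 and 2 leave unfilled in its target class. This is a continuous map of a box into itself, so it has a fixed point. At that point, every rare source class is exhausted and every rare target class is full.

The remaining supply and demand have equal totals and lie in common classes. Match them arbitrarily. These shipments fit, because $(0,\delta_\rho)\in\Sigma$ for $\rho\in[\kappa,0]$, and so

$$
nu'_\rho(p')\le nu'_\rho(q')+\gamma\le nu_\rho(q)+\gamma\le nu_\rho(p)+2\gamma.
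$$

*Step 5: pool.* Use A3 to pool all shipments to $p$ into one type, of weight $w_p$ and distribution $\nu_p$. At most $N$ shipments come from Steps 1 and 2, and they are small. All others fit. Therefore

$$
\mathbb E_{\nu_p}e^{aX}\le2e^{2a\gamma}G_p(a)\quad(a\in A),\qquad\mathbb E_{\nu_p}X\le nu_0(p)+2\gamma+nLN^{-2}\le nu_0(p)+3\gamma.
$$

If $n\bar x(J)<nu_0(p)-\gamma$, Pinsker's inequality gives $C(J)\ge\eta$, so $J$ has its own shipment in Step 1. Hence

$$
\nu_p(X<t+2\gamma)\ge\pi_p(X<t)\qquad\text{for }t\le nu_0(p)-\gamma.
$$

Thus $\nu_p$, shifted down by $3\gamma$, satisfies Lemma 3. Applying that lemma in every class yields

$$
Q^{*n}+4\gamma+4L\sqrt n\ \trianglerighteq\ Q'^{*n}.
$$

The shift is at most an absolute constant times $L\sqrt{dn\ln n}$, and improvements commute with shifts. $\square$

**Proof of Theorem 4.** Lemma 1 gives (i)$\Rightarrow$(ii), and Theorem 3 gives (ii)$\Rightarrow$(iii).

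For (iii)$\Rightarrow$(iv), use the construction of Duan et al. (2005). Put $P=Q+\varepsilon$, choose $n$ with $P^{*n}\trianglerighteq Q'^{*n}$, and let

$$
R=\frac1n\sum_{j=0}^{n-1}P^{*j}*Q'^{*(n-1-j)}.
$$

The measures $P*R$ and $Q'*R$ have the same terms, except that the first has $P^{*n}/n$ where the second has $Q'^{*n}/n$. Apply the improvements to that part of the population.

If (iv) holds, every admissible $W$ satisfies $W(Q)+\varepsilon\ge W(Q')$ for all $\varepsilon>0$, which gives (i). If (ii) is strict, then $\Gamma>0$ by compactness, and the same arguments work with $\varepsilon=0$. $\square$

**Proof of Theorem 5.** Put $\theta_{k+1}=0$. Pooling two prospects at stage $j$ gives them the mean $M_{\theta_{j+1}}$ of their values, which is at least the mean $M_{\theta_j}$. So each criterion respects improvements. It is also additive and continuous in its parameters.

It suffices to prove the analogue of Theorem 3. The proofs of Theorems 1 and 4 then apply with $V_{\theta_2,\dots,\theta_k}$ in place of $U_m$. These functions determine their parameters, as one sees by placing a two-point lottery at a single stage.

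As before, assume $\Gamma=0$, log incomes in $[0,L]$ and $n>d$, and keep $N,\eta,\gamma$. For a law $J$ on the paths of $Q$ and $0\le i<k$, consider the law that follows $J$ to level $i$ and the tree's own probabilities thereafter. Let $C_i(J)$ be the divergence of $J$ from this law. It is continuous and convex in $J$. For $\theta_k>0$, (F1) and the chain rule give

$$
V_{\theta_1,\dots,\theta_k}(Q)=\min_J\Big\{\bar x(J)+\sum_{i=0}^{k-1}\Big(\frac1{\theta_{i+1}}-\frac1{\theta_i}\Big)C_i(J)\Big\},\qquad\theta_0=\infty.
$$

The coefficients range over all nonnegative vectors. By (F2), every $J$ therefore has a counterpart $J'$ with

$$
\bar x(J')\le\bar x(J),\qquad C'_i(J')\le C_i(J)\quad(0\le i<k).\tag{7}
$$

Index the level-$j$ nodes of $Q^{*n}$ by $n$-laws $b$ on the level-$j$ nodes of $Q$, extended to paths by the tree's own probabilities. Let $w(b)$ be the weight of $b$ and $b_i$ its ancestor at level $i$. The mean log income below $b$ is $n\bar x(b)$. By (F4), $w(b)/w(b_i)\le e^{-nC_i(b)}$.

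Call $b$ rare if $C_{j-1}(b)\ge\eta$. Otherwise its mean is within $\gamma$ of its parent's. Softening a rare $b$ toward its parent lowers $C_0,\dots,C_{j-1}$ by at least $\eta$ and leaves the later $C_i$ at zero. Apply (7) and round at level $j$. The estimates leading to (6) apply to each $C'_i$. They give a level-$j$ source node $b'$ whose mean exceeds that of $b$ by at most $2\gamma$, and such that

$$
\frac{w'(b')}{w'(b'_i)}\ge N^3\,\frac{w(b)}{w(b_i)}\qquad(i<j).
$$

Define the level-$i$ *reserve* of $b$ to be a mass $z_i(b)=w(b)w'(b'_i)/w'(b')$ of the node $b'_i$. Each reserve contains the next among its branches. Moreover, $z_j(b)=w(b)$, and $z_i(b)\le N^{-3}w(b_i)$ for $i<j$.

Now assign to each level-$i$ target node $h$ a pool of level-$i$ source nodes with three properties:

- its mass is $w(h)$;
- it contains disjoint reserves for all rare nodes strictly below $h$;
- its mean exceeds that of $h$ by at most $3i\gamma$.

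The source root serves for $i=0$, by the criterion with all parameters zero. Given the pool of $h$, merge it by averaging and distribute its branches as follows. Give each child of $h$ the reserves of the rare nodes strictly below that child. Fill each rare child $b$ from the mass $w(b)$ of $b'$ in its own reserve. These two operations use at most a fraction $N^{-2}$ of the pool. Fill the other children with proportional shares of what remains.

Removing or adding a fraction $N^{-2}$ changes a mean by at most $nLN^{-2}\le\gamma$. So the excess mean is at most $3\gamma$ for a rare child and at most $3(i+1)\gamma$ for any other child. This completes the induction.

At level $k$, each pool averages to a single log income, at most $3k\gamma$ above its target. Raising these incomes gives $Q^{*n}+3k\gamma\trianglerighteq Q'^{*n}$. $\square$

**Proof of Property 1.** On one-type societies, $W=U_{\bar m}$ with $\bar m=\int m\,d\mu$. By (F5), this equals $M_\rho$ exactly when $\bar m=\delta_\rho$, that is, when $m=\delta_\rho$ almost surely. Finally, $(\theta,\delta_\rho)\in\Sigma$ exactly when $\theta\ge\rho$. $\square$

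**Proof of Property 2.** Comparing $Q$ with $Q'+c$ for all $c$ shows that the minimum defining $\Gamma$ is unchanged when taken over $T$. The existence argument in Theorem 1 then represents each $V_\sigma$ by a measure on $T$. If $\theta\ne0$ at $\sigma$, uniqueness forces this measure to be $\delta_\sigma$. $\square$

**Proof of Property 3.** For $0<\rho\le\theta<\infty$, take $u(x)=-e^{-\rho x}$ and $\phi(t)=-(-t)^{\theta/\rho}$. Both are increasing and concave, and the resulting criterion ranks societies as $V_{\theta,\rho}$ does. Continuity extends the inequality to the whole triangle.

Now let $\kappa\le-1$. Let $Q$ have two equally large types $\langle4,36\rangle$ and $\langle1,49\rangle$. Let $Q'$ have two equally large types $\langle1,36\rangle$ and $\langle4,49\rangle$. For increasing $u$, the expected utilities in $Q$ lie between those in $Q'$ and have the same sum. So every concave $\phi$ weakly favors $Q$.

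The pair $\theta=-\frac34$, $m=\frac23\delta_{-1}+\frac13\delta_{-1/2}$ belongs to $\Sigma$. It ranks societies by

$$
\sum_sq(s)\sqrt{\mathbb E[y\mid s]\;\mathbb E[\sqrt y\mid s]}.
$$

This equals $(\sqrt{320}+20)/4<9.48$ for $Q$ and $(\sqrt{259}+\sqrt{477})/4>9.48$ for $Q'$. So statement (ii) of Theorem 4 fails. $\square$
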